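# A short proof of the chain map theorem for polylogarithmic 1-forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greenberg, Kaufman, Li and Zickert attached a 1-form to each multiple polylogarithm. They proved that these forms give a chain map from the Chevalley–Eilenberg complex of their Lie coalgebra of symbolic polylogarithms to the de Rham complex. We give a short proof from the definitions, including the coassociativity of the coproduct on which the theorem depends. The chain map property follows from one linear equation in a convolution algebra. Coassociativity follows from writing the inversion formula as a matrix identity that is stable under composition.

## 1. The theorem

We recall the definitions of [1] in a compact notation.

### The algebra

Put $x_{i\to j}=x_i\cdots x_{j-1}$. A *chain from $i$ to $j$* is a tuple
$$(y_1,\dots,y_m)=(x_{i_0\to i_1},\dots,x_{i_{m-1}\to i_m}),\qquad 1\le i=i_0<\dots<i_m=j.$$
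Let $\mathbb H$ (denoted $\mathbb H^{\mathrm{symb}}$ in [1]) be the polynomial $\mathbb Q$-algebra on the following symbols:

- $[x_i]_0$, of weight 1;
- $[y_1,\dots,y_m]_{n_1,\dots,n_m}$, of weight $n_1+\dots+n_m$, for every nonempty chain and all $n_k\ge1$.

Let $\mathbb H(N)$ be the subalgebra generated by the symbols involving only $x_1,\dots,x_N$.

A *word* $\alpha=(y_1,t_1)\cdots(y_m,t_m)$ is a chain with a formal variable attached to each entry. We also allow linear forms to be substituted for the variables. Write $\alpha_{<k}$, $\alpha_{\le k}$, $\alpha_{>k}$ for the evident subwords, and $\alpha-s$ for the word obtained by replacing every $t_k$ with $t_k-s$. If $\alpha$ runs from $i$ to $j$, put
$$\lambda(\alpha)=[x_i]_0+\dots+[x_{j-1}]_0,\qquad
p(\alpha)=\sum_{n_1,\dots,n_m\ge1}[y_1,\dots,y_m]_{n_1,\dots,n_m}\,t_1^{n_1-1}\cdots t_m^{n_m-1}.$$

### Inversion

Set $p(\emptyset)=q(\emptyset)=1$. For words of length $m\ge 1$, define $c_k(\alpha)$ and $q(\alpha)$ recursively by
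$$c_k(\alpha)=e^{t_k\lambda(\alpha)}\,q(\alpha_{<k}-t_k)\,p(\alpha_{>k}-t_k)\qquad(1\le k\le m),\tag{1}$$
$$\sum_{k=0}^m q(\alpha_{\le k})\,p(\alpha_{>k})=\sum_{k=1}^m\frac{q(\alpha_{<k})\,p(\alpha_{>k})-c_k(\alpha)}{t_k}.\tag{2}$$
The $k$th numerator vanishes at $t_k=0$, so $q(\alpha)$ is a power series over $\mathbb H$. Equation (2) is the recursive definition of the map INV in [1, §2.1], with
$$q(\alpha)=(-1)^m\,\mathrm{INV}[y_m^{-1},\dots,y_1^{-1}\mid -t_m,\dots,-t_1].$$

### The coproduct

A *marked word* is a word with one distinguished letter. If $\beta=(y_1,t_1)\cdots(y_m,t_m)$ is marked at position $k$, put $c(\beta)=c_k(\beta)$, and let $\bar\beta$ be the single letter $(y_1\cdots y_m,\,t_k)$.

The algebra homomorphism $\Delta:\mathbb H\to\mathbb H\otimes\mathbb H$ is defined by making each $[x_i]_0$ primitive and setting
$$\Delta p(\alpha)=\sum_{\alpha=\beta_0\beta_1\cdots\beta_b}p(\bar\beta_1\cdots\bar\beta_b)\otimes p(\beta_0)\,c(\beta_1)\cdots c(\beta_b).\tag{3}$$
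Here $b\ge0$, the word $\beta_0$ is unmarked and possibly empty, and $\beta_1,\dots,\beta_b$ are marked in all possible ways.

This is Goncharov's formula [3, Prop. 6.1] followed by INV, as in [1, §2]. In the indexing of [1, Definition 2.1], the initial block has $j_0=0$, as in the examples there and in [2].

Give the variables $t_k$ weight $-1$. By induction, $p(\alpha)$ and $q(\alpha)$ are homogeneous of weight $m$, and $c_k(\alpha)$ is homogeneous of weight $m-1$. Hence $\Delta$ preserves weight. It also maps $\mathbb H(N)$ into $\mathbb H(N)\otimes\mathbb H(N)$.

Let $\mathbb L=\mathbb H_{>0}/\mathbb H_{>0}^2$, and define $\mathbb L(N)$ in the same way. The cobracket is
$$\delta h=\sum h'\wedge h''\qquad\text{when}\qquad \Delta h=h\otimes1+1\otimes h+\sum h'\otimes h''.$$
It extends to $\bigwedge^*\mathbb L$ as a derivation of degree 1.

### The forms

Let $\Omega^*$ be the de Rham algebra of the polynomial ring $\mathbb Q[u_i,v_{i,j}:1\le i\le j]$. Define a linear map $\theta:\mathbb H_1\to\Omega^0$ by
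$$\theta[x_i]_0=u_i,\qquad \theta[x_i\cdots x_j]_1=-v_{i,j}.$$
The *symbol* of $h\in\mathbb H_n$ is the component of its iterated coproduct in $\mathbb H_1^{\otimes n}$. Set $w(1)=0$. For $n\geq 1$, let $w(h)\in\Omega^1$ be the image of the symbol under
$$h_1\otimes\dots\otimes h_n\longmapsto\frac1{n!}\sum_{k=1}^n(-1)^{n-k}\binom{n-1}{k-1}f_1\cdots df_k\cdots f_n,\qquad f_k=\theta(h_k).\tag{4}$$
Finally, consider the complex manifold
$$\widehat S_N(\mathbb C)=\{(u_i,v_{i,j})\in\mathbb C^{N+\binom{N+1}2}: e^{u_i+\dots+u_j}+e^{v_{i,j}}=1\text{ for }1\le i\le j\le N\}.$$

**Theorem** ([1, Theorems 1.6 and 2.8]). *The map $\Delta$ makes $\mathbb H$ a graded Hopf algebra. The map $w$ kills products and induces a commutative diagram*
$$\begin{array}{ccccccc}
\mathbb L&\xrightarrow{\ \delta\ }&\bigwedge^2\mathbb L&\xrightarrow{\ \delta\wedge\mathrm{id}-\mathrm{id}\wedge\delta\ }&\bigwedge^3\mathbb L&\longrightarrow&\cdots\\
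\downarrow{\scriptstyle w}&&\downarrow{\scriptstyle w\wedge w}&&\downarrow{\scriptstyle w\wedge w\wedge w}\\
\Omega^1&\xrightarrow{\ d\ }&\Omega^2&\xrightarrow{\ d\ }&\Omega^3&\longrightarrow&\cdots
\end{array}$$
*In particular, it gives a chain map from $\bigwedge^*\mathbb L(N)$ to the holomorphic de Rham complex of $\widehat S_N(\mathbb C)$.*

The version with $\mathbb L$ defined over $\mathbb Z$ is covered in §5.

## 2. Previous work and what is new

The theorem is due to Greenberg, Kaufman, Li and Zickert [1], building on Goncharov's coproduct and inversion formulas [3, 4]. Related Lie coalgebras appear in [2], and the Hopf algebras and forms are also studied in Li's thesis [5]. The only proof I know is the one in [1]. It has three parts.

1. **Coassociativity** [1, §§6–7]. It is first transferred from the Hopf algebra of iterated integrals to an auxiliary algebra with inverted symbols. An induction through several pages of multi-index sums then shows that INV commutes with the coproduct.
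2. **Vanishing on products** [1, §§3–4]. The symbol map is shown to respect shuffle products, and $w$ is factored through a projector that kills shuffles.
3. **The chain map property** [1, §§4.1–4.3]. The forms are arranged in a variation matrix and compared with a gauge-transformed connection. The result follows by evaluating multiple binomial sums.

The contribution here is a simpler proof of all three parts.

- Parts 2 and 3 are replaced by a few lines based on equation (6). The argument applies to every connected graded commutative Hopf algebra over $\mathbb Q$.
- Part 1 is replaced by the matrix form (9) of the inversion formula. Compatibility with the coproduct becomes the uniqueness of the solution of a triangular linear system. No iterated integrals or auxiliary Hopf algebras are needed.

No result of [1], and no other result about polylogarithms, is used.

Several ideas have antecedents. Equation (6) is equivalent to the recurrence in [1, §4.4], which goes back to Greenberg's thesis and is given there after the proof as a way to compute the forms. My deduction of flatness from it is the classical argument for Maurer–Cartan forms in exponential coordinates; see [6, Ch. II, §7]. The substitutions in §4 are a matrix version of Ecalle's operator *gaxit*; see [7, §3.2]. Identity (9) has an analogue for multiple zeta values in the theorem of Kawamura and Maesaka [8], which identifies Bouillot's reduction relations for multitangent functions with an inertia-preserving condition.

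## 3. The forms

**Proposition 1.** *Let $H$ be a connected graded commutative Hopf algebra over $\mathbb Q$. Let $\Omega^*$ be a graded-commutative differential graded $\mathbb Q$-algebra, and let $\theta:H_1\to\Omega^0$ be linear. Define $w$ by (4). Then $w$ kills $H_{>0}^2$, and*
$$d\circ w=(w\wedge w)\circ\delta\qquad\text{on }H_{>0}/H_{>0}^2.$$

*Proof.* The linear maps $H\to\Omega^k$, for $k\geq 0$, form an associative differential graded algebra under
$$(fg)(h)=\sum f(h_{(1)})\wedge g(h_{(2)}),\qquad (df)(h)=d(f(h)),$$
where $\Delta h=\sum h_{(1)}\otimes h_{(2)}$. Write $f_n$ for the component of $f$ supported on $H_n$. Extend $\theta$ by zero outside $H_1$, and put $\operatorname{ad}_\theta f=\theta f-f\theta$.

By (4) and the binomial theorem,
$$w_n=\frac1{n!}\sum_{k=1}^n(-1)^{n-k}\binom{n-1}{k-1}\theta^{k-1}(d\theta)\,\theta^{n-k}=\frac1{n!}\operatorname{ad}_\theta^{\,n-1}(d\theta).\tag{5}$$

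*Products.* Both $\theta$ and $d\theta$ kill $1$ and $H_{>0}^2$. If $f$ has this property, then expanding $\Delta(ab)=\Delta(a)\Delta(b)$ for $a,b\in H_{>0}$ gives
$$(\theta f)(ab)=\theta(a)f(b)+\theta(b)f(a)=(f\theta)(ab).$$
So $\operatorname{ad}_\theta f$ has the property too. By (5), so does $w$.

*The differential.* Define an operator $T$ by
$$(Tf)_n=nf_n-\operatorname{ad}_\theta f_{n-1}.$$
It is the difference of two derivations of degree 0, so it is a derivation. By induction on $n$, it is injective on maps with $f_0=0$. Equation (5) says that
$$Tw=d\theta.\tag{6}$$
Apply $d$ to (6). Since $d(\operatorname{ad}_\theta w)=\operatorname{ad}_\theta(dw)+(d\theta)w+w(d\theta)$, we obtain
$$T(dw)=(d\theta)w+w(d\theta)=(Tw)w+w(Tw)=T(w^2).$$
Both $dw$ and $w^2$ vanish on $H_0$, so $dw=w^2$. This is the asserted identity. ∎

## 4. The Hopf algebra

**Proposition 2.** *The map $\Delta$ makes each $\mathbb H(N)$, and hence $\mathbb H$, a connected graded Hopf algebra.*

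Fix $N$ and a commutative $\mathbb Q$-algebra $K$. A *character* is an algebra homomorphism $\mathbb H(N)\to K$. Two characters $\chi,\psi$ give a character
$$\chi*\psi=\mathrm{mult}\circ(\chi\otimes\psi)\circ\Delta.$$
We will show that $*$ is associative. First we rewrite the definitions (2) and (3) in matrix form.

Let $X_1,\dots,X_N$ be strictly upper triangular matrices of size $N+1$ whose entries $(X_a)_{ij}=z^a_{ij}$, for $i<j$, are independent commuting indeterminates. Put
$$R=K[[s,\tau_1,\dots,\tau_N]]\,[z^a_{ij}],\qquad E=1+\sum_{a=1}^N\frac{X_a}{s-\tau_a}.$$
Identities involving $E$ are read in the ring obtained from $R$ by inverting the non-zero-divisors $s-\tau_a$.

Let $W_{ij}$ be the finite set of words from $i$ to $j$ whose variables are among $\tau_1,\dots,\tau_N$, with repetitions allowed. In particular, $W_{ii}=\{\emptyset\}$. For $\alpha\in W_{ij}$, let $z^\alpha$ be the product of the $z^a_{kl}$ over the letters $(x_{k\to l},\tau_a)$ of $\alpha$. Distinct words in $W_{ij}$ have distinct monomials.

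For a character $\chi$, write $p_\chi,q_\chi,c_\chi$ for the series obtained by applying $\chi$ to the coefficients. Put $\chi_i=\sum_{k<i}\chi([x_k]_0)$, so that $\chi(\lambda(\alpha))=\chi_j-\chi_i$ for $\alpha\in W_{ij}$. Define upper triangular matrices $A_\chi=A_\chi(s)$ and $B_\chi=B_\chi(s)$ over $R$ by
$$(A_\chi)_{ij}=e^{-s\chi_i}\sum_{\alpha\in W_{ij}}q_\chi(\alpha-s)\,z^\alpha,\qquad
(B_\chi)_{ij}=e^{s\chi_j}\sum_{\alpha\in W_{ij}}p_\chi(\alpha-s)\,z^\alpha.$$

The matrix $B_\chi$ determines $\chi$. Its diagonal gives the values $\chi([x_i]_0)$. Every chain has length $m\le N$, so the words $(y_1,\tau_1)\cdots(y_m,\tau_m)$ give, at $s=0$, the values on all other generators.

Let $\sigma_\chi$ be the $K[[s,\tau_1,\dots,\tau_N]]$-algebra endomorphism of $R$ defined entrywise by
$$\sigma_\chi(X_a)=A_\chi(\tau_a)\,X_a\,B_\chi(\tau_a).$$
The right side is strictly upper triangular, so this is well defined. It does not involve $s$, so $\sigma_\chi$ commutes with each specialization $s=\tau_a$ on $R$. The map $\sigma_\chi$ also extends to the localization.

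Multiplying out the three matrices and comparing with (1) gives
$$\sigma_\chi(z^a_{ij})=\sum_{\bar\beta=(x_{i\to j},\,\tau_a)}c_\chi(\beta)\,z^\beta,\tag{7}$$
where $\beta$ runs over marked words in $W_{ij}$. We also read off from (1) that
$$c_k(\alpha-s)=e^{-s\lambda(\alpha)}c_k(\alpha).\tag{8}$$

**Lemma 3.** *For all characters $\chi$ and $\psi$,*
$$\sigma_\chi(E)=A_\chi\,E\,B_\chi,\tag{9}$$
$$B_{\chi*\psi}=B_\psi\,\sigma_\psi(B_\chi).\tag{10}$$

*Proof.* Both sides of (9) are upper triangular with diagonal entries 1. Let $\alpha=(y_1,t_1)\cdots(y_m,t_m)\in W_{ij}$ be nonempty. The coefficient of $z^\alpha$ in $(A_\chi EB_\chi)_{ij}$ is
$$e^{s(\chi_j-\chi_i)}\left(\sum_{k=0}^m q_\chi(\alpha_{\le k}-s)\,p_\chi(\alpha_{>k}-s)-\sum_{k=1}^m\frac{q_\chi(\alpha_{<k}-s)\,p_\chi(\alpha_{>k}-s)}{t_k-s}\right).$$
By (2) for the word $\alpha-s$, followed by (8), this equals
$$\sum_{k=1}^m\frac{\chi(c_k(\alpha))}{s-t_k}.$$
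By (7), this is the coefficient of $z^\alpha$ in $\sigma_\chi(E)_{ij}$. This proves (9).

For (10), insert (3), applied to the words $\alpha-s$, into the definition of $(B_{\chi*\psi})_{ij}$. Group the terms by the endpoint $h$ of $\beta_0$. By (8), the shift by $s$ multiplies $c_\psi(\beta_1)\cdots c_\psi(\beta_b)$ by $e^{-s(\psi_j-\psi_h)}$. Since $(\chi*\psi)_j=\chi_j+\psi_j$, the entry equals
$$\sum_{h=i}^j\left(e^{s\psi_h}\sum_{\beta_0\in W_{ih}}p_\psi(\beta_0-s)\,z^{\beta_0}\right)
\left(e^{s\chi_j}\sum_{\beta_1\cdots\beta_b\in W_{hj}}p_\chi(\bar\beta_1\cdots\bar\beta_b-s)\prod_{\nu=1}^b c_\psi(\beta_\nu)\,z^{\beta_\nu}\right).$$
The first factor is $(B_\psi)_{ih}$. By (7), the second is $\sigma_\psi(B_\chi)_{hj}$. ∎

*Proof of Proposition 2.* Given characters $\chi,\psi$, put
$$A=\sigma_\psi(A_\chi)\,A_\psi,\qquad B=B_\psi\,\sigma_\psi(B_\chi)=B_{\chi*\psi}.$$
Applying $\sigma_\psi$ to the definition of $\sigma_\chi(X_a)$ and to (9) gives
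$$\sigma_\psi\sigma_\chi(X_a)=A(\tau_a)\,X_a\,B(\tau_a),\qquad \sigma_\psi\sigma_\chi(E)=A\,E\,B.\tag{11}$$
Hence $Y=A$ solves the equation
$$Y(s)\,E\,B(s)=1+\sum_{a=1}^N\frac{Y(\tau_a)\,X_a\,B(\tau_a)}{s-\tau_a}.\tag{12}$$
By (9) for the character $\chi*\psi$, so does $Y=A_{\chi*\psi}$.

Equation (12) has at most one solution over $R$. Indeed, $B$ is upper triangular and the $X_a$ are strictly upper triangular. The $(i,j)$ entry of (12) therefore expresses $Y_{ij}B_{jj}$ in terms of the entries $Y_{ih}$ with $h<j$, and $B_{jj}$ is a unit.

Thus $A=A_{\chi*\psi}$, and the first identity in (11) becomes
$$\sigma_\psi\sigma_\chi=\sigma_{\chi*\psi}.$$
For any three characters, (10) now gives
$$B_{(\chi*\psi)*\rho}=B_\rho\;\sigma_\rho(B_\psi)\;\sigma_\rho\sigma_\psi(B_\chi)=B_{\psi*\rho}\;\sigma_{\psi*\rho}(B_\chi)=B_{\chi*(\psi*\rho)}.$$
So $*$ is associative. Taking $K=\mathbb H(N)^{\otimes3}$, with $\chi,\psi,\rho$ the inclusions of the three factors, gives $(\Delta\otimes\mathrm{id})\Delta=(\mathrm{id}\otimes\Delta)\Delta$.

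Let $\varepsilon$ be the character that kills all elements of positive weight. For nonempty $\alpha$, all coefficients of $p(\alpha)$ and $q(\alpha)$ have positive weight. Hence $A_\varepsilon=B_\varepsilon=1$ and $\sigma_\varepsilon=\mathrm{id}$. By (10), $\varepsilon*\chi=\chi=\chi*\varepsilon$. Taking $K=\mathbb H(N)$ and $\chi=\mathrm{id}$ gives the counit axiom.

Thus $\mathbb H(N)$ is a connected graded bialgebra, and therefore a Hopf algebra. ∎

## 5. Proof of the theorem

By Proposition 2, $\mathbb H$ is a connected graded commutative Hopf algebra. In particular, $\delta^2=0$ by coassociativity.

By Proposition 1, $w$ descends to $\mathbb L$, and so extends to an algebra homomorphism $\bigwedge^*\mathbb L\to\Omega^*$. By the same proposition, this homomorphism intertwines $\delta$ and $d$ on $\mathbb L$. Both are derivations of degree 1 and $\mathbb L$ generates $\bigwedge^*\mathbb L$, so it intertwines them in every degree. This is the commutative diagram.

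The image of $\bigwedge^*\mathbb L(N)$ involves only the $u_i$ and $v_{i,j}$ with indices at most $N$. Restriction of these polynomial forms to $\widehat S_N(\mathbb C)$ commutes with $d$, which gives the last assertion. ∎

**Integral coefficients.** Let $\mathbb L_{\mathbb Z}\subset\mathbb L$ be the free abelian group on the generators. Modulo $\mathbb H_{>0}^2$ we have $e^{t\lambda(\alpha)}=1+t\lambda(\alpha)$. By induction using (1) and (2), the coefficients of $p$, $q$ and $c_k$ therefore map into the subring $\mathbb Z\oplus\mathbb L_{\mathbb Z}$ of $\mathbb H/\mathbb H_{>0}^2$. By (3), $\bigwedge^*\mathbb L_{\mathbb Z}$ is a subcomplex of $\bigwedge^*\mathbb L$, and the chain map restricts to it.
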